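\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\MLD}{\mathrm{MLD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Deg}{\mathfrak{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
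\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Associative algebras and Gaussian models]{Associative Algebras and Gaussian Models of Maximum Likelihood Degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Gaussian group models of maximum likelihood degree 1, in every dimension and for all real algebraic groups containing the scalars, reductive or not. They are exactly the models of associative algebras of triangular matrices, and their estimators are given by a formula in Gram determinants. As an application, we show that every Gaussian model with rational maximum likelihood estimator degenerates to the model of such an algebra, and that these are the only ones that cannot be degenerated further.
\end{abstract}

\maketitle

\section{Introduction}

A centered Gaussian model is a subset $\M$ of the cone $\PD_m$ of real positive definite $m\times m$ matrices, whose elements are read as concentration matrices. All models in this paper are invariant under positive scaling. Given a sample covariance matrix $S$, the \emph{maximum likelihood estimator} (MLE) selects a point of $\M$ that maximizes
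\[
\ell_S(K)=\log\det K-\tr(SK).
\]
The \emph{maximum likelihood degree} $\MLD(\M)$, due to Sturmfels and Uhler \cite{SU10}, is the number of complex critical points of $\ell_S$ on the Zariski closure of $\M$ for general $S$. It equals $1$ exactly when the likelihood equations are solved by a rational function of the data.

Discrete models of maximum likelihood degree $1$ are classified by Huh's Horn uniformization \cite{Huh14, DMS21}. The Gaussian counterpart is posed as an open problem in \cite{ML1}. There the varieties of maximum likelihood degree $1$ are matched with the homogeneous rational solutions of the \emph{homaloidal PDE} $\Phi=\det(-\nabla\log\Phi)$, the estimator being $-\nabla\log\Phi$. Gustafsson \cite{Gus23} solved the problem for projective curves. For undirected graphical models the answer is chordality \cite{SU10, ADMV24}.

We solve the problem for \emph{Gaussian group models}
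\[
\M_G=\{gg^\top : g\in G\},
\]
where $G\subset \GL_m(\RR)$ is any real algebraic group containing the nonzero scalars. The name is from \cite{AKRS21}, where the transposed convention is used. The class contains the invariant normal models \cite{And75}, the Jordan algebra models \cite{Jen88}, the lattice conditional independence models and their extensions \cite{AP93, AM98, MN98}, and the matrix and tensor normal models \cite{DKH21, DMW22}. The first three families have closed-form estimators and the last does not. To our knowledge, no criterion valid for all groups was known.

We show that the answer is associativity. By a \emph{triangular algebra} we mean a linear space $\A$ of real upper triangular matrices that contains the identity, is closed under multiplication, and contains the diagonal part of each of its elements. Its \emph{algebra model} is
\[
\M_\A=\{aa^\top : a\in\A \text{ invertible}\}.
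\]
An \emph{Iwasawa subgroup} of $G$ is a maximal connected subgroup that can be triangularized over $\RR$. Any two are conjugate.

\begin{theorem}\label{thm: main}
Let $G\subset\GL_m(\RR)$ be a real algebraic group containing the nonzero scalars. The following are equivalent.
\begin{enumerate}
\item[(i)] $\MLD(\M_G)=1$.
\item[(ii)] The group $G\cap \Orth_m$ is a maximal compact subgroup of $G$, and the Lie algebra of an Iwasawa subgroup of $G$ is closed under matrix multiplication.
\item[(iii)] After an orthogonal change of coordinates, $\M_G=\M_\A$ for a triangular algebra $\A$.
\end{enumerate}
In this case the solution to the homaloidal PDE is
\[
\Phi=\prod_{j=1}^r\left(\frac{k_j\,\Delta_j'}{\Delta_j}\right)^{k_j},
\]
where $k_1,\dots,k_r$ are the ranks of the minimal diagonal idempotents of $\A$, and $\Delta_j,\Delta_j'$ are the Gram determinants of Definition \ref{def: gram}.
\end{theorem}

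In Section \ref{sec: algebras} we compute the estimator of an algebra model. This is a least squares calculation, known for incidence algebras \cite{AP93}, \cite[Section~5]{AKRS21} and for compatibly coloured directed graphs \cite{MRS23}. The substance of Theorem \ref{thm: main} is the converse. In Section \ref{sec: cartan} we reduce it to a Cartan subgroup, which is the product of a torus and a unipotent group. In Section \ref{sec: classification} we treat the two factors. For the unipotent one, the number of complex critical points controls the growth of the volume of real likelihood regions, and this forces the group to be an affine linear space.

The algebra models also govern the models that have no symmetry. Say that $\M$ has \emph{rational MLE} if it is closed in $\PD_m$, the function $\ell_S$ has a unique maximizer on $\M$ for each $S\in\PD_m$, and this maximizer is given by a rational map that is regular on $\PD_m$. A linear change of the observed variables replaces $\M$ by a \emph{translate} $g\M g^\top$ with $g\in\GL_m(\RR)$. A \emph{degeneration} of $\M$ is a nonempty limit of translates. A model is \emph{minimal} if all of its degenerations are translates of it. The following is proved in Section \ref{sec: degenerations}.

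\begin{theorem}\label{thm: degeneration}
Every Gaussian model $\M$ with rational MLE degenerates to an algebra model of the same dimension. A degeneration of $\M$, in particular $\M$ itself, is minimal if and only if it is a translate of an algebra model.
\end{theorem}

Thus the closed $\GL_m(\RR)$-orbits of models with rational MLE are exactly the orbits of algebra models. We do not classify the orbits that are not closed. Theorem \ref{thm: degeneration} turns this remaining part of the problem into a deformation problem: for a given triangular algebra, find the deformations of its model that keep a rational MLE.

\section{Notation}\label{sec: notation}

We write $\Sym^m$ for the complex symmetric $m\times m$ matrices, identified with its dual by the trace pairing, and $\Orth_m$ for the real orthogonal group. We put $g\cdot K=gKg^\top$ and $|a|^2=\tr(a^\top a)$. The latter is extended to complex matrices as a polynomial, without conjugation.

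Let $X\subset\Sym^m$ be the Zariski closure of a model $\M$, and let $F$ be a nonconstant homogeneous polynomial that is positive on $\M$. Following \cite{DRGS22}, we let $\MLD_F(\M)$ be the number of critical points of
\[
\ell_{F,S}(K)=\log F(K)-\tr(SK)
\]
on $X^\circ=X_{\mathrm{reg}}\setminus V(F)$ for general $S\in\Sym^m$. Thus $\MLD=\MLD_{\det}$. For irreducible $X$ we use two known facts.
\begin{enumerate}
\item[(F1)] The pairs $(K,S)$ such that $K\in X^\circ$ is critical for $\ell_{F,S}$ form an irreducible variety of dimension $\dim\Sym^m$, and for general $S$ all critical points are nondegenerate \cite[Section~2]{DRGS22}, \cite[Section~3]{Gus23}. Hence for general $S$ they avoid any given proper closed subset of $X$. Moreover, $\MLD_F(\M)=1$ if and only if the projection $(K,S)\mapsto S$ has a rational section.
\item[(F2)] The number $\MLD_F(\M)$ depends on $F$ only through the set $X\cap V(F)$ \cite[Theorem~1.3]{DRGS22}.
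\end{enumerate}

Let $G$ be as in Theorem \ref{thm: main}. It is a closed subgroup of $\GL_m(\RR)$ with finitely many components, and it acts properly on $\PD_m$. So $\M_G=G\cdot I$ is a closed submanifold. It lies in the orbit of the complexified group, which is smooth and open in $X$.

We use the following structure theory \cite{Hoc65, Mos61, Vin61}. Every compact subgroup of $G$ lies in a maximal one. The maximal compact subgroups $H$ are conjugate, and $G/H$ is diffeomorphic to a Euclidean space. An Iwasawa subgroup $B$ is closed and acts simply transitively on $G/H$. It has the form $B=TU$, where $T$ is the identity component of the real points of a maximal split torus $\mathbf T$, and $U$ is a unipotent group normalized by $\mathbf T$. If $G$ is reductive, $B$ is the factor $AN$ of the Iwasawa decomposition. In general it is the product of this factor of a Levi subgroup with the unipotent radical. The Lie algebras of $B,T,U$ are $\fb,\ft,\fu$.

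We denote the distinct weights of $\mathbf T$ on $\RR^m$ by $\chi_1,\dots,\chi_r$. They generate the character group of $\mathbf T$. The weight spaces are $V_j$, their dimensions are $k_j$, and $P_j$ is the projection onto $V_j$ along the other weight spaces. Then
\[
\ft=\Big\{\sum_j w_jP_j : w\in W\Big\}
\]
for a subspace $W\subset\RR^r$. This subspace contains $\mathbf 1=(1,\dots,1)$, and the coordinate functions are pairwise distinct on it.

There is a basis of weight vectors in which $U$ is upper unitriangular. Applying Gram--Schmidt gives an orthonormal basis in which $B$ is upper triangular. We call it an \emph{adapted basis}. In both bases the diagonal entries of $ut\in B$ are the numbers $\chi_j(t)$, with multiplicities $k_j$. If the $V_j$ are mutually orthogonal, the adapted basis still consists of weight vectors.

\section{The maximum likelihood estimator of a triangular algebra}\label{sec: algebras}

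In this section we prove that algebra models have maximum likelihood degree $1$. The diagonal matrices in a triangular algebra $\A$ form a subalgebra, spanned by its minimal idempotents $P_1,\dots,P_r$, of ranks $k_1,\dots,k_r$. Let $\N$ be the space of strictly upper triangular elements of $\A$. Since $\A$ is closed under multiplication, $\N=\bigoplus_j\N P_j$.

\begin{definition}\label{def: gram}
Let $N_{j1},\dots,N_{jd_j}$ be a basis of $\N P_j$ and put $N_{j0}=P_j$. We define
\[
\Delta_j(S)=\det\big(\tr(N_{j\alpha}^\top SN_{j\beta})\big)_{0\le\alpha,\beta\le d_j},\qquad
\Delta'_j(S)=\det\big(\tr(N_{j\alpha}^\top SN_{j\beta})\big)_{1\le\alpha,\beta\le d_j}.
\]
\end{definition}

\begin{proposition}\label{prop: algebra}
The model $\M_\A$ has maximum likelihood degree $1$ and rational MLE. The determinant of its MLE is $\Phi=\prod_j(k_j\Delta'_j/\Delta_j)^{k_j}$.
\end{proposition}

\begin{proof}
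The complex orbit of $I$ consists of the matrices
\[
K=(I+N)\Big(\sum_jx_jP_j\Big)(I+N)^\top=\sum_jx_jA_jA_j^\top,\qquad A_j=P_j+NP_j,
\]
with $x\in(\CC^*)^r$ and $N\in\N\otimes\CC$. By uniqueness of triangular factorization, $(x,N)$ are coordinates on this orbit. The $A_j$ vary independently in the affine spaces $P_j+\N P_j\otimes\CC$, and
\[
\ell_S=\sum_j\big(k_j\log x_j-x_j\tr(A_j^\top SA_j)\big).
\]
Suppose that all $\Delta_j(S)$ and $\Delta_j'(S)$ are nonzero. The quadratic function $\tr(A_j^\top SA_j)$ then has one critical point. Its critical value is the Schur complement $\Delta_j/\Delta'_j$. So $\ell_S$ has exactly one critical point, and there $x_j=k_j\Delta'_j/\Delta_j$. For $S\in\PD_m$ the Gram matrices are positive definite, and this point is the unique maximizer on $\M_\A$.
\end{proof}

\begin{example}
Let $m=2$ and let $\A$ be spanned by $I$ and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\M_\A$ is given by the equation $\det K=K_{22}^2$. We have $r=1$, $k_1=2$, $\Delta'_1=s_{11}$ and $\Delta_1=s_{11}\tr S-s_{12}^2$, so
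\[
\Phi=4\left(\frac{s_{11}}{\det S+s_{11}^2}\right)^2 .
\]
After exchanging the two indices this is the conic of \cite[Example~4.7]{Gus23}.
\end{example}

\section{Reduction to a Cartan subgroup}\label{sec: cartan}

The goal of this section is to show that, when $\MLD(\M_G)=1$, the torus $T$ can be chosen to consist of symmetric matrices, and that its centralizer in $B$ again has a model of maximum likelihood degree $1$. We begin with a way to pass to special data and to limits.

\begin{definition}
A holomorphic function on a complex manifold is \emph{simple} if it has at most one isolated critical point. We allow functions, such as logarithms, that are only defined up to additive constants.
\end{definition}

\begin{lemma}\label{lem: simple}
If the functions $\varphi_\nu$ are simple and $d\varphi_\nu\to d\varphi$ uniformly on compact sets, then $\varphi$ is simple. In particular, if $\MLD_F(\M)=1$, then $\ell_{F,S}$ is simple on $X^\circ$ for every $S\in\Sym^m$.
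\end{lemma}

\begin{proof}
Choose a small closed coordinate ball around an isolated critical point of $\varphi$. On its boundary the gradient of $\varphi$ has no zeros and has positive degree. The same holds for $\varphi_\nu$ with $\nu$ large. The critical set of $\varphi_\nu$ in the open ball is then a nonempty compact analytic set, so it is finite. Two isolated critical points of $\varphi$ would therefore give two of $\varphi_\nu$. For the last claim, approximate $S$ by general matrices.
\end{proof}

\begin{lemma}\label{lem: compact}
If $\MLD(\M_G)=1$, then $G\cap\Orth_m$ is a maximal compact subgroup of $G$.
\end{lemma}

\begin{proof}
For general $S\in\PD_m$, the function $-\ell_S$ on $\M_G$ is proper and bounded below. It has a single critical point, which is a nondegenerate minimum. Hence $\M_G=G/H_0$ is contractible, where $H_0=G\cap\Orth_m$. Let $H\supset H_0$ be a maximal compact subgroup. The bundle $G/H_0\to G/H$ has contractible base, so its fiber $H/H_0$ is contractible. A contractible compact manifold without boundary is a point.
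\end{proof}

Assume that $G\cap\Orth_m$ is maximal compact. Then $B$ acts simply transitively on $\M_G$. The finite group
\[
E=\{t\in\mathbf T(\RR): t^2=I\}
\]
lies in a conjugate of $G\cap\Orth_m$, so it fixes a point $b\cdot I$ with $b\in B$. We replace $\mathbf T$ by $b^{-1}\mathbf Tb$. This does not change $B$, and it ensures that
\begin{equation}\label{eq: E}
E\subset\Orth_m .
\end{equation}
Let $U_0$ be the centralizer of $E$ in $U$ and put $\M_0=TU_0\cdot I$. By simple transitivity, $\M_0$ is the set of fixed points of $E$ in $\M_G$. It is closed and connected.

\begin{lemma}\label{lem: fixed}
If $\MLD(\M_G)=1$, then $\MLD(\M_0)=1$.
\end{lemma}

\begin{proof}
The fixed locus of $E$ in $X^\circ$ is smooth, with tangent spaces $(T_KX)^E$. Its component $Y$ through $I$ is open and dense in the Zariski closure of $\M_0$. Averaging $S$ over $E$ does not change $\ell_S|_Y$, so we only need $E$-invariant $S$. For such $S$, a critical point of $\ell_S$ on $Y$ is also critical on $X^\circ$, because an $E$-invariant covector that vanishes on $(T_KX)^E$ is zero.

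Consider the pairs $(K,S)$ with $S$ invariant and $K\in Y$ critical. They form an affine bundle over $Y$, hence an irreducible variety, of dimension $\dim(\Sym^m)^E$. It is an open condition on such pairs that $K$ be nondegenerate as a critical point on $X^\circ$. The condition holds at $(I,I)$, where the Hessian is the form $-\tr(Z^2)$ on the complexification of the real space $T_I\M_G$.

So for general invariant $S$, all critical points on $Y$ are isolated critical points on $X^\circ$. There is at most one by Lemma \ref{lem: simple}. There is at least one, since $\ell_S$ attains a maximum on $\M_0$ for each $S\in\PD_m$.
\end{proof}

Condition \eqref{eq: E} makes $V_i$ and $V_j$ orthogonal when $\chi_i$ and $\chi_j$ differ on $E$. The next proposition shows that this covers all pairs. Its proof uses that a rational estimator has integer orders of vanishing along a ray of data. Fractional orders play a similar role for central paths in semidefinite programming \cite{GS98}.

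\begin{proposition}\label{prop: orthogonal}
If $\MLD(\M_G)=1$, then $\chi_1,\dots,\chi_r$ have distinct restrictions to $E$. Hence the $V_j$ are mutually orthogonal, and $U_0$ is the centralizer of $T$ in $U$.
\end{proposition}

\begin{proof}
Group the indices into classes according to the restriction of $\chi_j$ to $E$. The sums of weight spaces over the classes are mutually orthogonal, and $TU_0$ preserves each of them. So the elements of $\M_0$ are block diagonal, with one block for each class. If $i$ and $j$ are in the same class, then $\chi_i/\chi_j$ is the square of a character. Since the weights generate the character group,
\begin{equation}\label{eq: parity}
w_i\equiv w_j \pmod 2\qquad\text{for all } w\in W\cap\ZZ^r .
\end{equation}

Suppose that a class $J$ has at least two elements. Choose $v\in W$ with pairwise distinct coordinates. After adding a multiple of $\mathbf 1$ and rescaling, we may assume that $|v_j|\le1$ for all $j$, and that $\max_{j\in J}v_j=v_i=0$ for some $i\in J$. Then $\sum_{j\in J}k_jv_j<0$. For a positive integer $\nu$, put $n_j=(1+\nu)k_j$ for $j\in J$ and $n_j=k_j$ otherwise. We take $\nu$ so large that
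\begin{equation}\label{eq: nu}
\sum_{j=1}^r n_j(1+v_j)<\sum_{j\in J}n_j .
\end{equation}
Let $F(K)=\det K\cdot(\det K_J)^\nu$, where $K_J$ is the block of the class $J$. Then $F(ut\cdot I)=\prod_j\chi_j(t)^{2n_j}$. By Lemma \ref{lem: fixed} and (F2) we have $\MLD_F(\M_0)=1$.

Fix a general $S_0\in\PD_m$ and put $S_\tau=S_0+\tau P_i^\top P_i$. For large $\tau$, the maximizer $K_\tau$ of $\ell_{F,S_\tau}$ on $\M_0$ is the unique critical point, so it is a rational function of $\tau$. Write $K_\tau=bb^\top$ with $b=ut\in U_0T$. In an adapted basis, each $\chi_j(t)^2$ is a quotient of two principal minors of $K_\tau$. Therefore
\[
\chi_j(t)^2\sim c_j\tau^{-w_j}\quad\text{as }\tau\to\infty,\qquad\text{with } c_j>0 \text{ and } w_j\in\ZZ .
\]
Since $(\log\chi_j(t))_j\in W$, we have $w\in W$.

Optimality under scaling gives $\tr(S_\tau K_\tau)=\deg F$. Hence $|b|^2=O(1)$ and $|P_ib|^2=O(1/\tau)$. As $\tr(P_jb)=k_j\chi_j(t)$, the vector $w$ belongs to the polyhedron
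\[
\Pi=\{w'\in W: w'_j\ge0\text{ for all } j,\ \ w'_i\ge1\}.
\]
For $w'\in\Pi$, put $t'=\sum_j\tau^{-w'_j/2}P_j\in T$. Then $\tr(S_\tau t't'^\top)$ stays bounded as $\tau\to\infty$. Comparing the coefficients of $\log\tau$ in the inequality $\ell_{F,S_\tau}(t'\cdot I)\le\ell_{F,S_\tau}(K_\tau)$ gives
\[
\sum_jn_jw_j\le\sum_jn_jw'_j\qquad\text{for all }w'\in\Pi .
\]
If $w_i$ is even, then $w'=w/2$ lies in $\Pi$ and violates this inequality. If $w_i$ is odd, then $w_j\ge1$ for all $j\in J$ by \eqref{eq: parity}. In that case $w'=\mathbf 1+v\in\Pi$ violates it by \eqref{eq: nu}. So every class has one element.
\end{proof}

\section{Gaussian group models of maximum likelihood degree 1}\label{sec: classification}

In this section we determine the Cartan subgroup $T\times U_0$ and deduce Theorem \ref{thm: main}. The main step is the following statement about unipotent groups. Its proof continues a real volume function into the complex plane, in the tradition of Newton's theorem on ovals \cite{Vas02}.

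\begin{proposition}\label{prop: unipotent}
Let $U$ be a connected Lie group of real upper unitriangular matrices, with Lie algebra $\fu$ and complexification $U_\CC$. Suppose that $f_S(u)=\tr(u^\top Su)$ is simple on $U_\CC$ for every $S\in\Sym^m$. Then $U=I+\fu$, and $\fu$ is closed under multiplication.
\end{proposition}

\begin{proof}
We may assume that $n=\dim U\ge1$.

\emph{Step 1: suitable matrix entries are coordinates on $U$.} Order the positions $(a,b)$ with $a<b$ so that $b-a$ is nondecreasing. Let $x_1,\dots,x_n$ be the reduced echelon basis of $\fu$ for this order, and let $\theta_l(u)$ be the entry of $u$ in the leading position of $x_l$. Put $x=\sum_lc_lx_l$. For $e\ge2$, an entry of $x^e$ involves only entries of $x$ that are closer to the diagonal. Hence
\[
\theta_l(\exp x)=c_l+(\text{a polynomial in }c_1,\dots,c_{l-1}).
\]
So $\theta\colon U_\CC\to\CC^n$ is an isomorphism of varieties that maps $U$ onto $\RR^n$. All entries of $u$ are real polynomials in $\theta$.

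\emph{Step 2: a general $f_S$ is a fibration away from one value.} The map $u\mapsto uu^\top$ identifies the full complex unitriangular group with the set of symmetric matrices whose lower right principal minors all equal $1$. So it embeds $U_\CC$ as a smooth closed subvariety $Y\subset\Sym^m$, on which $f_S$ is a linear form. Fix a general $S\in\PD_m$ and write $f=f_S$. All critical points of $f$ are nondegenerate, so there is at most one. There is exactly one, namely the minimum on $U$. Let $t_0$ be its value.

We recall the standard argument showing that $f$ is a locally trivial fibration over $\CC\setminus\{t_0\}$. Take a Whitney stratification of the projective closure $\overline Y$ with $Y$ as a stratum. Since $S$ is general, the hyperplane $\{\tr(SK)=0\}$ of the space at infinity is transversal to all strata at infinity. Therefore
\[
\{([y_0:K],t)\in\overline Y\times\CC : \tr(SK)=ty_0\}
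\]
is a transversal intersection and inherits a Whitney stratification. One stratum is the graph of $f$, and the others are products with $\CC$. The projection to $\CC$ is proper, and over $\CC\setminus\{t_0\}$ it is a submersion on each stratum. Thom's first isotopy lemma \cite[Part~I, Section~1.5]{GM88} gives the claim.

\emph{Step 3: a lower bound for the volume.} For $t>t_0$, let $V(t)$ be the Lebesgue measure of $\{\theta\in\RR^n: f\le t\}$. Then
\[
V'(t)=\int_{\{f=t\}\cap\RR^n}\frac{d\theta_1\wedge\dots\wedge d\theta_n}{df}
\]
is the period of an algebraic form over a family of compact cycles in the fibers of $f$. By Step 2 it continues analytically along every path in $\CC\setminus\{t_0\}$. By the regularity theorem for periods \cite{Nil65, Del70}, each branch grows at most polynomially as $t\to\infty$ in a sector.

The analytic Morse lemma shows that
\[
V'(t)=(t-t_0)^{n/2-1}\eta(t),
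\]
where $\eta$ is holomorphic near $t_0$ and $\eta(t_0)>0$. A small loop around $t_0$ generates the fundamental group of $\CC\setminus\{t_0\}$. Hence $\eta$ extends to an entire function of polynomial growth, that is, to a nonzero polynomial. Since $V'(t)>0$ for $t>t_0$, there is a constant $c>0$ with
\begin{equation}\label{eq: volume}
V(t)\ge c\,t^{n/2}\qquad\text{for all large }t .
\end{equation}

\emph{Step 4: an upper bound for the volume.} Suppose that some entry $p(\theta)$ of $u$ has degree $d\ge2$. Let $\lambda>0$ be the least eigenvalue of $S$ and put $R=\sqrt{t/\lambda}$. On $\{f\le t\}$ every entry of $u$ has absolute value at most $R$. Substituting $\theta=Rz$ gives
\[
V(t)\le R^n\cdot\operatorname{vol}\{z\in[-1,1]^n: |R^{-d}p(Rz)|\le R^{1-d}\}.
\]
As $R\to\infty$, the polynomial $R^{-d}p(Rz)$ tends to the leading form of $p$, whose zero set has measure zero. By dominated convergence, $V(t)=o(t^{n/2})$. This contradicts \eqref{eq: volume}.

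So all entries of $u$ are affine functions of $\theta$, and $U$ is the affine space $I+\fu$. The identity $(I+x)(I+y)=I+x+y+xy$ shows that $\fu$ is closed under multiplication.
\end{proof}

For the next two lemmas we assume that $\MLD(\M_G)=1$. We keep the choices of Section \ref{sec: cartan} and work in an adapted basis. By Proposition \ref{prop: orthogonal}, the torus $T$ is diagonal, and each $u\in U_0$ is a direct sum of unitriangular blocks $u_j=u|_{V_j}$. Let $D\subset(\CC^*)^r$ be the isomorphic image of $\mathbf T(\CC)$ under $(\chi_1,\dots,\chi_r)$. By uniqueness of triangular factorization, the map
\[
(x,u)\mapsto\bigoplus_jx_ju_ju_j^\top
\]
identifies $D\times U_{0,\CC}$ with the complex orbit containing $\M_0$.

We apply (F2) and Lemmas \ref{lem: simple} and \ref{lem: fixed} to products of positive powers of the determinants of the blocks. They show that
\begin{equation}\label{eq: cartan}
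\sum_j\big(n_j\log x_j-x_jf_j(u)\big),\qquad\text{where } f_j(u)=\tr(u_j^\top S_ju_j),
\end{equation}
is simple on $D\times U_{0,\CC}$. This holds for all complex symmetric blocks $S_j$ and all positive integer multiples $n_j$ of $k_j$.

\begin{lemma}\label{lem: torus}
We have $W=\RR^r$. In other words, $\ft$ is spanned by $P_1,\dots,P_r$.
\end{lemma}

\begin{proof}
Take $n_j=k_j$ and $S_j=(s_j/k_j)I$. Since $\tr(u_j-I)=0$, we have $f_j=s_j(1+|u_j-I|^2/k_j)$. So $(x,I)$ is a critical point of \eqref{eq: cartan} exactly when
\begin{equation}\label{eq: toric}
\sum_js_jx_j\chi_j=\sum_jk_j\chi_j ,
\end{equation}
where characters are now written additively. The pairs $(x,s)$ that satisfy \eqref{eq: toric} form an irreducible variety of dimension $r$. At $x=\mathbf 1$ and $s=(k_1,\dots,k_r)$ we have $K=S=I$, and the critical point is nondegenerate. Thus for general $s$, every solution of \eqref{eq: toric} gives a nondegenerate critical point of \eqref{eq: cartan}. Hence \eqref{eq: toric} has at most one solution in $D$, counted with multiplicity.

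The equations \eqref{eq: toric} are supported in the polytope $Q=\operatorname{conv}(0,\chi_1,\dots,\chi_r)$. By the theorem of Kouchnirenko and Bernstein \cite{Kou76, Ber75}, their number of solutions is the normalized volume of $Q$, provided that no truncation to a proper face $\Gamma$ has a solution in $D$. We check this condition.

If $0\in\Gamma$, there is no solution because $\sum_jk_j\chi_j$ is not in the linear span of $\Gamma$. If $0\notin\Gamma$, the truncation is $\sum_{\chi_j\in\Gamma}s_jx_j\chi_j=0$. Since $\mathbf 1\in W$, a solution would be a singular point of the divisor $\sum_{\chi_j\in\Gamma}s_jx_j=0$ on $D$. Bertini's theorem excludes this for general $s$.

So $Q$ has normalized volume $1$. It is therefore a simplex whose only lattice points are its vertices, and $\chi_1,\dots,\chi_r$ are linearly independent.
\end{proof}

\begin{lemma}\label{lem: split}
The Lie algebra $\fu_0$ of $U_0$ is closed under multiplication, and $P_j\fu_0\subset\fu_0$ for every $j$.
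\end{lemma}

\begin{proof}
By Lemma \ref{lem: torus}, the $x_j$ in \eqref{eq: cartan} are independent variables. At a critical point $x_j=n_j/f_j$. Eliminating them shows that $\sum_jn_j\log f_j$ is simple on its domain in $U_{0,\CC}$.

The last diagonal entry of $u_ju_j^\top$ equals $1$. So we can add any constant to $f_j$ by changing $S_j$. Put $k=k_1\cdots k_r$ and fix a set $J$ of indices. For $j\in J$, take $n_j=k\nu$ and replace $f_j$ by $f_j+\nu$. For $j\notin J$, take $n_j=k$. Since $\nu\log(1+f_j/\nu)\to f_j$ as $\nu\to\infty$, Lemma \ref{lem: simple} shows that
\begin{equation}\label{eq: mixed}
\sum_{j\notin J}\log f_j+\sum_{j\in J}f_j
\end{equation}
is simple for all $S_1,\dots,S_r$. For $J=\{1,\dots,r\}$, Proposition \ref{prop: unipotent} gives $U_0=I+\fu_0$ and the first claim.

The second claim is a version of the fact that the Behrens--Fisher problem has several critical points \cite{BHR07}. After renumbering, suppose that $y\in\fu_0$ and $P_1y\notin\fu_0$. Let $v$ be the first block of $I+y$, and define
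\[
\psi_1(u)=|v^{-1}u_1-I|^2,\qquad \psi_2(u)=\sum_{j\ge2}|u_j-I|^2 .
\]
We have $\psi_1=\tr(u_1^\top(vv^\top)^{-1}u_1)-k_1$, because $v^{-1}u_1$ is unitriangular. So for every $R>0$, the function $\varphi=\log\psi_1+R\psi_2$ has the form \eqref{eq: mixed} and is simple.

The functions $\psi_1$ and $\psi_2$ are nonnegative quadratic polynomials on the real affine space $U_0$, and their sum is strictly convex. They vanish at $I+y$ and at $I$ respectively. They have no common real zero, since $I+P_1y\notin U_0$. For $t>0$, let $u(t)$ be the minimizer of $t\psi_1+\psi_2$ on $U_0$, and put $\rho(t)=t\psi_1(u(t))$. Both are rational functions of $t$. We make three observations about $\rho$.

First, $\rho(t)>0$. Otherwise $u(t)$ would minimize $\psi_1$, hence also $\psi_2$, and it would be a common zero. Second, $\rho(t)\le t\psi_1(I)$, so $\rho(t)\to0$ as $t\to0$. Third, let $\mu$ be the minimum of $\psi_2$ on the real zero set of $\psi_1$. Then $\rho(t)+\psi_2(u(t))\le\mu$. As $t\to\infty$, the points $u(t)$ stay bounded and accumulate only at zeros of $\psi_1$. Hence $\liminf\psi_2(u(t))\ge\mu$, and $\rho(t)\to0$.

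We may therefore choose $R>0$ such that $\rho(t)=1/R$ has two positive solutions $t_1\ne t_2$. A point $u$ is critical for $\varphi$ exactly when it is critical for $t\psi_1+\psi_2$ with $t=1/(R\psi_1(u))$. So $u(t_1)$ and $u(t_2)$ are distinct critical points of $\varphi$. They are isolated. Indeed, a complex critical point near $u(t_l)$ has $t$ near $t_l$, so it equals $u(t)$ and satisfies $\rho(t)=1/R$. Since $\rho$ is not constant, this forces $t=t_l$. Thus $\varphi$ is not simple, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume (i). The first half of (ii) is Lemma \ref{lem: compact}. By Lemma \ref{lem: torus}, the characters $\chi_i/\chi_j$ with $i\ne j$ are pairwise distinct. The weight decomposition of $\fu$, combined with Lemma \ref{lem: split}, therefore gives
\[
\fu=\bigoplus_{i,j}P_i\fu P_j .
\]
Let $x\in P_i\fu P_j$ and $y\in P_j\fu P_l$. If $i=j=l$, then $xy\in\fu$ by Lemma \ref{lem: split}. Otherwise $P_iyxP_l=0$, and so $xy=P_i[x,y]P_l\in\fu$. Since $\ft$ is spanned by the $P_j$, the space $\fb=\ft\oplus\fu$ is closed under multiplication. This proves (ii).

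Assume (ii), and choose $\mathbf T$ so that \eqref{eq: E} holds. The $P_j$ are polynomials in a general element of $\ft$, so they lie in $\fb$. They are semisimple and commute with $\ft$, so they lie in $\ft$. Hence $I-2P_j\in E\subset\Orth_m$, and the $V_j$ are mutually orthogonal. In an adapted basis, $\A=\fb$ is a triangular algebra and $B$ is the set of its elements with positive diagonal. Every invertible element of $\A$ lies in $BE$. So $\M_\A=B\cdot I=\M_G$, which is (iii).

Proposition \ref{prop: algebra} shows that (iii) implies (i). It also gives the formula for $\Phi$, since the solution to the homaloidal PDE is the determinant of the MLE \cite[Theorem~3.5]{ML1}.
\end{proof}

Symmetric matrices that form a Jordan algebra are well known to give a closed-form estimator \cite{Jen88}. For groups closed under transposition, Theorem \ref{thm: main} shows that nothing else does.

\begin{corollary}\label{cor: jordan}
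Suppose that $G=G^\top$, and let $\fp$ be the space of symmetric matrices in the Lie algebra of $G$. Then $\MLD(\M_G)=1$ if and only if $\fp$ is closed under squaring. In that case $\M_G=\fp\cap\PD_m$ is a linear model.
\end{corollary}

\begin{proof}
By the Cartan decomposition, $\M_G=\exp\fp$. We may take $\ft\subset\fp$, and then every element of $\fp$ is conjugate into $\ft$ under $G\cap\Orth_m$. If $\MLD(\M_G)=1$, then $\ft$ is spanned by the $P_j$, as in the proof that (ii) implies (iii). So $\ft$ and $\fp$ are closed under squaring.

Conversely, if $\fp$ is closed under squaring, it contains all polynomials in each of its elements. Then $\exp\fp=\fp\cap\PD_m$, and $\fp\otimes\CC$ is closed under inversion. The likelihood equations say that $K^{-1}$ is the orthogonal projection of $S$ onto $\fp\otimes\CC$.
\end{proof}

\begin{corollary}
A Gaussian group model has maximum likelihood degree $1$ if and only if its inverse model $\{K^{-1}:K\in\M_G\}$ does.
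\end{corollary}

\begin{proof}
The inverse model is $\M_{G^\top}$, and condition (ii) is invariant under transposition.
\end{proof}

\begin{example}
Let $N$ be the nilpotent Jordan block of size $3$ and let $G=\RR^*\exp(\RR N)$. Its Lie algebra is spanned by $I$ and $N$ and does not contain $N^2$. Here $f_S(\exp\theta N)$ is a quartic in $\theta$, and $\MLD(\M_G)=3$. The larger model obtained by adding $N^2$ to the Lie algebra has maximum likelihood degree $1$.
\end{example}

\section{Degenerations of models with rational MLE}\label{sec: degenerations}

In this section we prove Theorem \ref{thm: degeneration}. The strategy of passing to a closed orbit in a compact space of pointed objects goes back to Benz\'ecri's work on convex domains \cite{Ben60}.

Fix a model $\M$ with rational MLE. Limits of closed subsets of $\PD_m$ are taken in the sense of Kuratowski. Thus $\M_i\to\M'$ means that every point of $\M'$ is a limit of points $K_i\in\M_i$, and that every accumulation point in $\PD_m$ of a sequence $K_i\in\M_i$ lies in $\M'$. With this convergence the closed subsets form a compact metrizable space, on which $\GL_m(\RR)$ acts continuously. Let $\Deg$ be the set of degenerations of $\M$. Then $\Deg\cup\{\emptyset\}$ is compact, and $\Deg$ contains all degenerations of each of its members.

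\begin{lemma}\label{lem: limits}
Every $\M'\in\Deg$ is a contractible $C^1$ submanifold of $\PD_m$, without boundary, of the same dimension as $\M$. For each $S\in\PD_m$, the function $\ell_S$ has a unique maximizer $\Psi_{\M'}(S)$ on $\M'$, which depends continuously on $(\M',S)$.
\end{lemma}

\begin{proof}
We first prove two inequalities for $\M$. They then hold for all translates, which also have rational MLE. Write $\Psi=\Psi_\M$ and
\[
\delta(K,K')=\ell_{K^{-1}}(K)-\ell_{K^{-1}}(K').
\]
This function is positive for $K'\ne K$ and vanishes to second order at $K'=K$. The map $K\mapsto\Psi(K^{-1})$ is a smooth retraction of $\PD_m$ onto $\M$, so $\M$ is a submanifold.

Let $K=\Psi(S)$. The fiber $\Psi^{-1}(K)$ is convex and contains $S$ and $K^{-1}$. Since $\Psi$ is analytic, the fiber contains all positive definite points of the line through $S$ and $K^{-1}$. Suppose that $0<c<1$ and that $S'=(S-cK^{-1})/(1-c)$ is positive definite. Then $\Psi(S')=K$ and $\ell_S=c\,\ell_{K^{-1}}+(1-c)\ell_{S'}$. Hence
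\begin{equation}\label{eq: growth}
\ell_S(K)-\ell_S(K')\ge c\,\delta(K,K')\qquad\text{for all }K'\in\M .
\end{equation}

Next suppose that $I\in\M$, and let $Z$ be a normal vector to $\M$ at $I$ with $|Z|<1$. For small $\varepsilon$, the point $I$ is the only critical point of $\ell_{I+\varepsilon Z}|_\M$ near $I$, by the implicit function theorem. So $\Psi(I+\varepsilon Z)=I$, and $\Psi(I+Z)=I$ by analyticity. This says that $\delta(I,K')+\tr(Z(K'-I))\ge0$ on $\M$. Varying $Z$ gives
\[
\operatorname{dist}(K'-I,\,T_I\M)\le\delta(I,K')\qquad\text{for all }K'\in\M .
\]
Consequently, for each compact subset of $\PD_m$ there is a constant $C$ such that
\[
\operatorname{dist}(K'-K,\,T_K\M_1)\le C|K'-K|^2
\]
for every translate $\M_1$ and all $K,K'\in\M_1$ in that subset. This is Federer's condition for a lower bound on the reach \cite[Theorem~4.18 and Remark~4.20]{Fed59}. It implies that the translates are locally graphs, over balls of uniform radius in their tangent spaces, of functions with uniformly Lipschitz derivatives. By Arzel\`a--Ascoli, each $\M'\in\Deg$ is a $C^1$ submanifold of dimension $\dim\M$.

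Now let translates $\M_i$ converge to $\M'\in\Deg$, and fix $S\in\PD_m$. The superlevel sets of $\ell_S$ are compact, so the points $\Psi_{\M_i}(S)$ stay in a compact subset of $\PD_m$. Any accumulation point $K$ lies in $\M'$ and satisfies \eqref{eq: growth} on $\M'$ for some $c>0$. So it is the unique maximizer. Continuity follows from uniqueness by the same compactness argument. Finally, $K\mapsto\Psi_{\M'}(K^{-1})$ retracts $\PD_m$ onto $\M'$, so $\M'$ is contractible.
\end{proof}

\begin{lemma}\label{lem: closed orbit}
For each $\M'\in\Deg$, the function $\Phi_{\M'}=\det\Psi_{\M'}$ is rational, satisfies $\Psi_{\M'}=-\nabla\log\Phi_{\M'}$, and determines $\M'$. Moreover, $\Deg$ contains a closed $\GL_m(\RR)$-orbit.
\end{lemma}

\begin{proof}
By scale invariance, the maximum of $\ell_S$ on $\M'$ is $\log\Phi_{\M'}(S)-m$. It is a maximum of affine functions of $S$, with a unique maximizer that varies continuously. So its gradient is $-\Psi_{\M'}(S)$. In particular, $\Phi_{\M'}$ determines $\M'=\Psi_{\M'}(\PD_m)$. We also have
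\begin{equation}\label{eq: action}
\Phi_{g\cdot\M'}(S)=\det(g)^2\,\Phi_{\M'}(g^\top Sg).
\end{equation}

Let $d$ bound the degrees of the numerator and denominator of $\Phi_\M$. For each translate $\M_i$ there are polynomials $p_i,q_i$ of degree at most $d$ with $q_i\Phi_{\M_i}=p_i$ on $\PD_m$. We scale their joint coefficient vector to have length $1$. If $\M_i\to\M'$, a subsequence converges to a nonzero pair $(p,q)$ with $q\Phi_{\M'}=p$. So $\Phi_{\M'}$ is rational, with the same degree bound.

Choose $S_1,\dots,S_e\in\PD_m$ that lie on no hypersurface of degree at most $2d$. The map
\[
\M'\mapsto(\Phi_{\M'}(S_1),\dots,\Phi_{\M'}(S_e)),\qquad\emptyset\mapsto0,
\]
is then injective and continuous on the compact space $\Deg\cup\{\emptyset\}$. So it is a homeomorphism onto its image. By \eqref{eq: action}, the image of each orbit is semialgebraic. The frontier of a nonempty semialgebraic set has smaller dimension than the set. Hence an orbit of least dimension in $\Deg$ is closed in $\Deg$.
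\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degeneration}]
A member of $\Deg$ is minimal exactly when its orbit is closed in $\Deg$. By Lemmas \ref{lem: limits} and \ref{lem: closed orbit}, a minimal member exists and has dimension $\dim\M$. It remains to identify the minimal members.

Let $\M'$ be minimal, and let $G$ be its stabilizer in $\GL_m(\RR)$. By Lemma \ref{lem: closed orbit} and \eqref{eq: action}, $G$ is a real algebraic group containing the nonzero scalars. The orbit of $\M'$ is locally compact, so it is homeomorphic to $\GL_m(\RR)/G$. The translates of $\M'$ that contain $I$ form a compact set. Hence they all have the form $c\cdot\M'$, with $c$ in a fixed compact set $C\subset\GL_m(\RR)$. If $g\cdot I\in\M'$, then $g^{-1}\cdot\M'$ contains $I$, and so $g\in GC^{-1}$. Thus $G$ acts cocompactly on $\M'$.

An Iwasawa subgroup $B$ is cocompact in $G$, is contractible, and acts freely and properly on $\PD_m$. By Lemma \ref{lem: limits}, the quotient $B\backslash\M'$ is a compact manifold without boundary that is homotopy equivalent to the contractible space $\M'$. So it is a point. After a translation, $\M'$ is therefore a Gaussian group model with irreducible Zariski closure. The rational map $-\nabla\log\Phi_{\M'}$ gives a critical point for general data, so $\MLD(\M')=1$ by (F1). By Theorem \ref{thm: main}, $\M'$ is a translate of an algebra model.

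Conversely, the invertible elements of a triangular algebra $\A$ act transitively on $\M_\A$. So a translate of $\M_\A$ that contains $K$ has the form $K^{1/2}o\cdot\M_\A$ with $o\in\Orth_m$. If a sequence of translates has a nonempty limit, we may choose the points $K$ to converge in $\PD_m$. Since $\Orth_m$ is compact, the limit is again a translate. Thus $\M_\A$ is minimal.
\end{proof}

\begin{example}
The graphical model of the path $1-2-3-4$ has rational MLE. Its linear span is the sum of the symmetric squares of the planes $\langle e_1,e_2\rangle$, $\langle e_2,e_3\rangle$ and $\langle e_3,e_4\rangle$. Let $g_\varepsilon$ fix $e_1,e_2,e_4$ and send $e_3$ to $e_2+\varepsilon e_3$. It preserves the first two planes, and the image of the third tends to $\langle e_2,e_4\rangle$ as $\varepsilon\to0$. So the path degenerates to the star with center $2$. After moving the index $2$ to the first position, this is the model of the triangular algebra spanned by the diagonal matrices and the matrices supported in the first row.
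\end{example}

\end{document}
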